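\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{De}{Definition}[section]
\newtheorem{Th}[De]{Theorem}
\newtheorem{Pro}[De]{Proposition}
\newtheorem{Le}[De]{Lemma}
\newtheorem{Co}[De]{Corollary}
\newtheorem{Rem}[De]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{The structure of symmetric and exterior cohomology of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the complexes which define Staic's symmetric cohomology and Zarelua's exterior cohomology of groups. The main tool is a comparison theorem which replaces the fundamental lemma of homological algebra for these theories. For every finite group $G$ and every prime $p$ we decompose both complexes into indecomposable summands. The summands have rank $|G|^{O(\log|G|)}$, although the exterior resolution has rank $2^{|G|}$. As applications we find the exterior Betti numbers of every finite group up to essentially a square root error, and we compute the exterior cohomology of all finite cyclic groups with arbitrary coefficients. For groups of finite virtual cohomological dimension we express it, in all large degrees, in terms of the finite subgroups.
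\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a group and $M$ is a $G$-module. Imposing skew-symmetry on the homogeneous cochains of $G$ leads to the \emph{symmetric cohomology} $HS^*(G,M)$ of Staic \cite{staic,staic2}, which arose from lattice field theory. If the cochains are also required to vanish whenever two arguments coincide, one gets the \emph{exterior cohomology} $H^*_\lambda(G,M)$ of Zarelua \cite{zarelua}. The inclusions of cochain complexes give maps
$$\alpha^n:HS^n(G,M)\to H^n(G,M),\qquad \beta^n:H^n_\lambda(G,M)\to H^n(G,M).$$
Pirashvili \cite{pir} proved that $HS^n=H^n_\lambda\oplus H^n_\delta$, where the second summand vanishes for $n\le 4$, and constructed a spectral sequence with edge maps $\beta^n$. It shows that $\beta^*$ is an isomorphism for torsion free groups, gives exact sequences in degrees up to five, and determines $H^*_\lambda$ for groups of prime order. Bardakov, Neshchadim and Singh \cite{bns} made calculations for some further groups and pointed out that general methods are lacking.

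The difficulty is that $H^*_\lambda$ is defined by one particular resolution, the exterior algebra $\K_G=\Lambda^*(\Z G)$. It has rank $2^{|G|}$, and it is not projective when $G$ has torsion, so the usual arguments do not allow one to exchange it for a smaller one. The purpose of this paper is to remove this difficulty and to describe both theories in all degrees.

We single out a class of \emph{slice resolutions}. Their term of degree $n$ is built from modules induced from subgroups of order dividing $n$, and they are constructed step by step, like projective resolutions. The complex $\K_G$ is one of them. Theorem \ref{comp} says that for any group and any two slice resolutions
$$C\otimes D^\natural\cong C^\natural\otimes D,$$
where $\natural$ means that the differential is replaced by zero. Consequently any slice resolution of $\Z$ computes $H^*_\lambda(G,M)$ up to contributions of finite subgroups, and it computes the images of $\alpha^*$ and $\beta^*$ exactly.

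Our main result, Theorem \ref{main}, gives the decomposition of $\K_G\otimes\Z_p$ into indecomposable complexes for every finite group $G$, and likewise for the complex defining $H^*_\delta$. The summands are indexed by a $p$-subgroup $H$, an integer $j\ge0$ and an indecomposable projective module over $\F_p[N_G(H)/H]$. The multiplicity of a summand is that of the projective module in the $j$-th exterior power of the (sign-twisted) augmentation module of $H\backslash G$. For a $p$-group $G$ and $n\geq 1$ the theorem gives
$$H^n_\lambda(G,M)\cong\bigoplus_{H}\cH^{r}(H,M_p\otimes\eps_{n-r})^{\,m_{H,j}},\qquad n=j|H|+r,\quad 0<r<|H|.$$
Here $H$ runs over conjugacy classes of subgroups, $M_p=M\otimes\Z_p$, $\eps_{n-r}$ is a sign character, and $m_{H,j}$ is the number of free summands in the above exterior power. The groups $\cH^*(H,-)$ are computed by the minimal slice resolution $\cM_H$ of $\Z_p$. The strength of the decomposition lies in Theorem \ref{size}: every summand has rank $|G|^{O(\log |G|)}$. This bound is best possible up to the constant in the exponent.

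As a first application, let $G$ be any finite group of order $pm$ and let $M$ be a finite dimensional $\F_pG$-module. For $0<i<p$ we obtain (Theorem \ref{betti})
$$\dim H^{pj+i}_\lambda(G,M)=\frac1m\binom{m-1}{j}\sum_{|H|=p}\dim H^i(H,M)+O\left(|G|^{c\log|G|}\binom mj^{1/2}\dim M\right),$$
where $c$ is an absolute constant. In degrees divisible by $p$ only the error term is present. Thus exterior cohomology is exponentially large, and its size is governed by the classical cohomology of the subgroups of order $p$. Secondly, we give exact formulas when the Sylow $p$-subgroup has order $p$, and for all finite cyclic groups with arbitrary coefficients. Thirdly, if $G$ is infinite and of finite virtual cohomological dimension, then in all large degrees $H^n_\lambda(G,M)$ is an explicit product of exterior cohomology groups of finite subgroups (Corollary \ref{vcd}). We do not give a closed formula for $\cM_H$ when $H$ is an arbitrary $p$-group. None should be expected, since $\cM_H$ begins with the minimal projective resolution.

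The complex $\K_G$ has appeared in other contexts. Balmer and Gallauer \cite{bg} use it, as a tensor-induced Koszul complex, to construct permutation resolutions, and Hersh, Shareshian and Stanton \cite{hss} study its invariants modulo $2$. Himstedt and Symonds \cite{hs} use Koszul complexes to decompose exterior powers for cyclic $2$-groups. Our proofs use approximations in the sense of Auslander and Smal\o{} \cite{as}, and Brou\'e's description of $p$-permutation modules \cite{broue}. The word ``slice'' is borrowed from Hill, Hopkins and Ravenel \cite{hhr}: the modules we use are the homology groups of their slice cells.

Section 2 fixes the notation. Section 3 contains the comparison theorem and its application to infinite groups. The decomposition and the bound on its summands are proved in Section 4, and the computations for finite groups are carried out in Section 5.

\section{Preliminaries}

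\subsection{Exterior and symmetric cohomology}
Let $R$ be a commutative ring. A \emph{complex} is a chain complex of $RG$-modules in degrees $\geq 0$. Tensor products are over $R$, with the diagonal action. We write $Z_n(C)$ for the cycles of $C$ and $X[m]$ for the module $X$ placed in degree $m$, and we put $C[m]=C\otimes R[m]$ and $C^\natural=\bigoplus_m C_m[m]$. For an $RG$-module $M$ let $\h^n(C,M)=H^{n+1}(\Hom_G(C,M))$. If $C$ is exact, then
\begin{equation}\label{coker}
\h^n(C,M)=\Coker\big(\Hom_G(C_n,M)\to\Hom_G(Z_n(C),M)\big).
\end{equation}
In particular, if $C$ is exact and lies in degrees $m,\dots,m'$, then $\h^n(C,M)=0$ unless $m<n<m'$.

Let $\K_G$ be the exterior algebra $\Lambda^*(RG)$, with the derivation $\partial$ determined by $\partial g=1$ for $g\in G$. Note that we include the term $\Lambda^0=R$. For $R=\Z$ and $n\ge1$ Zarelua's groups are
$$H^n_\lambda(G,M)=\h^n(\K_G,M).$$
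In degree zero all the theories give $M^G$, so from now on cohomological degrees are positive.

Let $\tilde\Lambda^*(\Z G)$ be the quotient of the tensor algebra by the relations $ab+ba=0$ for $a,b\in\Z G$. By \cite[Lemmas 3.4 and 3.5]{pir} one has $HS^n(G,M)=\h^n(\tilde\Lambda^*(\Z G),M)$ and $\tilde\Lambda^*(\Z G)=\K_G\oplus\Delta$. Here $\Delta$ is the $\F_2$-vector space with basis the monomials in $G$ which have a repeated factor. Such a monomial is uniquely a product of distinct elements times a nonconstant monomial in the squares $g\otimes g$, and these squares are central cycles. Hence
\begin{equation}\label{delta}
\Delta\cong\K_G\otimes\bigoplus_{i\ge1}S^i(\F_2G)[2i],\qquad H^n_\delta(G,M)=\h^n(\Delta,{}_2M),
\end{equation}
where ${}_fM$ denotes the kernel of $f$ on $M$.

If $G$ is finite, exterior multiplication by $\sum_{g\in G}g$ is an equivariant homotopy between $|G|$ and $0$ on $\K_G$. So $H^n_\lambda(G,M)$ is annihilated by $|G|$. Since $\Z_p$ is flat over $\Z$, its $p$-primary part is $\h^n(\K_G\otimes\Z_p,M_p)$, where $M_p=M\otimes\Z_p$.

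\subsection{Permutation modules}\label{perm}
Let $G$ be finite and $k=\F_p$. For a $p$-subgroup $H$ put $W_H=N_G(H)/H$. The \emph{Brauer quotient} $\Br_HV$ of a $kG$-module $V$ is the quotient of $V^H$ by the transfers from proper subgroups of $H$. It is a $kW_H$-module. For a $G$-set $\Omega$ one has $\Br_Hk[\Omega]=k[\Omega^H]$. A \emph{$p$-permutation module} is a direct summand of a finite dimensional permutation module. If $X$ is one, then the natural map
\begin{equation}\label{brten}
\Br_HV\otimes\Br_HX\to\Br_H(V\otimes X)
\end{equation}
is an isomorphism for every $V$, and the natural map from $\Br_HX$ to the coinvariants $X_H$ is injective. Both facts are checked on the $H$-modules $k[H/L]$.

We use the following theorem of Brou\'e \cite[Theorem 3.2]{broue}. An indecomposable $p$-permutation module $X$ has $\Br_HX\ne0$ if and only if $H$ is contained in a vertex of $X$. Those with vertex $H$ are summands of $k[G/H]$, and $X\mapsto\Br_HX$ is a bijection from their isomorphism classes to those of the indecomposable projective $kW_H$-modules.

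\section{Comparison of resolutions}

\subsection{Slice resolutions}
In this section $G$ is arbitrary. Call a subgroup $H$ \emph{$n$-admissible} if $n=0$, or if $H$ is finite and $|H|$ divides $n$. In that case let $\eps_n$ be the sign character of the action of $H$ on a free $H$-set with $n$ elements, regarded as an $RH$-module of rank one. These characters are compatible with restriction and conjugation, and $\eps_m\otimes\eps_n=\eps_{m+n}$. Put $P(H,n)=\Ind_H^G\eps_n$, and let $\cP_n$ be the class of summands of direct sums of the modules $P(H,n)$ with $H$ $n$-admissible.

\begin{De}
A complex $C$ is a \emph{slice complex} if $C_n\in\cP_n$ for all $n$. A complex $D$ is \emph{slice-exact} if, for all $n\ge1$ and $X\in\cP_n$, every homomorphism $X\to Z_{n-1}(D)$ lifts to $D_n$. A \emph{slice resolution} is a slice-exact slice complex. It is a slice resolution \emph{of $R$} if its term of degree zero is $R$.
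\end{De}

Explicitly, slice-exactness means that whenever an $n$-admissible subgroup $H$ acts through $\eps_n$ on a cycle of degree $n-1$, this cycle is the boundary of an element on which $H$ acts through $\eps_n$. The case $H=1$ shows that $D$ is exact. One builds a slice resolution by attaching, in degree $n$, copies of $P(H,n)$ for generating sets of such cycles. If $G$ is torsion free, the slice resolutions of $\Z$ are just the augmented projective resolutions.

\begin{Le}\label{basic}
\begin{itemize}
\item[(i)] Slice complexes and slice-exact complexes are preserved by direct sums, summands, restriction and induction. A tensor product of slice complexes is a slice complex.
\item[(ii)] If $D$ is slice-exact and $X\in\cP_m$, then $D\otimes X[m]$ is slice-exact.
\item[(iii)] $\K_G$ is a slice resolution over any ring, and $\Delta$ is a slice resolution over $\F_2$.
\end{itemize}
\end{Le}

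\begin{proof}
(i) This follows from the Mackey formula. For the slice-exactness of an induced complex one also uses $\Hom_H(\eps_n,\Ind_L^HD)=\Hom_L(\eps_n,D)$, where $H$ is finite.

(ii) We may take $X=P(L,m)$, so that $D\otimes X=\Ind_L^G(D\otimes\eps_m)$. By (i) we may assume that $L=G$. The condition on $(D\otimes\eps_m)[m]$ for $H$ and $n>m$ is then the condition on $D$ for $H$ and $n-m$. For $n\le m$ it is empty.

(iii) Let $V$ be a free $RG$-module with a basis permuted freely by $G$. The $n$-element subsets of this basis index a basis of $\Lambda^nV$. The stabiliser of such a subset acts freely on it, so it is $n$-admissible and acts on the basis vector through $\eps_n$. Hence $\Lambda^nV\in\cP_n$.

Slice-exactness is a condition on the restrictions to finite subgroups $H$. Write $RG=RH\oplus V$, where $V$ is the free $RH$-module on the elements $x-1$, with $x$ running over representatives of the cosets $Hx\neq H$. Since $\partial V=0$, there is an isomorphism of complexes of $H$-modules
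\begin{equation}\label{res}
\K_G\cong\K_H\otimes\Lambda^*V,
\end{equation}
where $\Lambda^*V$ has zero differential. By (ii) it suffices to prove that $\K_H$ is slice-exact. By induction on $|H|$ and (\ref{res}), the condition holds for the proper subgroups of $H$. For $H$ itself, $n$ is a multiple of $|H|$. The complex $\K_H$ is exact, being contracted by multiplication by $1\in H$, and it ends in degree $|H|$. So $Z_{n-1}=0$ if $n>|H|$, and $\partial:\Lambda^n\to Z_{n-1}$ is an isomorphism if $n=|H|$.

Finally, the stabiliser of a monomial of degree $i$ has order dividing $i$. Thus $S^i(\F_2G)\in\cP_{2i}$, and the claim about $\Delta$ follows from (\ref{delta}).
\end{proof}

For a finite $m$-admissible subgroup $H$ we therefore have the slice resolution
$$E_H^m=\Ind_H^G(\K_H\otimes\eps_m)[m],$$
whose first term is $P(H,m)$. Its cohomology is
\begin{equation}\label{Ecoh}
\h^n(E_H^m,M)=\begin{cases}H_\lambda^{n-m}(H,M\otimes\eps_m),&\text{if } 0<n-m<|H|,\\ 0,&\text{otherwise.}\end{cases}
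\end{equation}

\subsection{The comparison theorem}

\begin{Le}\label{lift}
Let $C$ be a slice complex and let $D$ be slice-exact.
\begin{itemize}
\item[(i)] Every chain map $C_{\le m}\to D$, $m\ge0$, extends to $C$.
\item[(ii)] Every degreewise split exact sequence of complexes $0\to D\to T\to C\to0$ splits.
\end{itemize}
\end{Le}

\begin{proof}
(i) If $f$ is defined in degrees below $n$, then $f\partial$ maps $C_n$ into $Z_{n-1}(D)$ and so lifts to $D_n$.

(ii) Suppose a section $s$ commuting with $\partial$ is defined in degrees below $n$, and let $s':C_n\to T_n$ be any section. Then $\partial s'-s\partial$ maps $C_n$ into $Z_{n-1}(D)$, so it equals $\partial u$ for some $u:C_n\to D_n$. Extend $s$ by $s'-u$.
\end{proof}

\begin{Th}\label{comp}
For any two slice resolutions $C$ and $D$ there are isomorphisms of complexes
$$C\otimes D^\natural\cong C\otimes D\cong C^\natural\otimes D.$$
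\end{Th}

\begin{proof}
By symmetry it is enough to prove the second one. The sequences
$$0\to C_{\le m-1}\otimes D\to C_{\le m}\otimes D\to C_m[m]\otimes D\to0$$
are degreewise split, and their last terms are slice resolutions by Lemma \ref{basic}. By induction on $m$, the first term is a direct sum of slice resolutions, so the sequence splits by Lemma \ref{lift}(ii). Now take the union over $m$.
\end{proof}

Taking $C=\K_G$, we see that \emph{every slice resolution $D$ is a summand of $\K_G\otimes D^\natural$.}

\begin{Co}\label{stable}
Let $C$ be a slice resolution of $\Z$.
\begin{itemize}
\item[(i)] One has $\K_G\oplus E'\cong C\oplus E''$, where $E'$ and $E''$ are summands of direct sums of complexes $E^m_H$ with $m>0$. If $G$ is infinite and $C$ has cardinality at most $|G|$, then at most $|G|$ complexes $E_H^m$ are needed.
\item[(ii)] The canonical map $\h^n(C,M)\to H^n(G,M)$ has the same image as $\alpha^n$ and $\beta^n$.
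\end{itemize}
\end{Co}

\begin{proof}
(i) Theorem \ref{comp} gives the isomorphism with $E'=\K_G\otimes C^\natural_{>0}$ and $E''=C\otimes(\K_G^\natural)_{>0}$. These are summands of sums of complexes $\Ind_H^G(D\otimes\eps_m)[m]$, where $m>0$, $H$ is finite and $D$ is a slice resolution for $H$. Such a $D$ is a summand of $\K_H\otimes D^\natural$, hence of a sum of complexes $\Ind_L^H(\K_H\otimes\eps_l)[l]$ with $L\le H$. Those with $L=H$ have the required form, and to the others we apply induction on $|H|$. The bound on the cardinality is clear from this construction.

(ii) The canonical map comes from comparing a projective resolution of $\Z$ with the resolution $C_{*+1}$. It is therefore natural for chain maps which are the identity in degree zero. Such maps exist in both directions between $C$ and $\K_G$, by Lemma \ref{lift}(i), and between $\K_G$ and $\K_G\oplus\Delta$.
\end{proof}

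\subsection{Infinite groups}
For infinite groups the correction terms can be identified. By (\ref{delta}) and (\ref{res}), $H^*_\delta(G,M)$ is always a product of exterior cohomology groups of finite subgroups, so we concentrate on $H^*_\lambda$.

\begin{Th}\label{inf}
Let $G$ be an infinite group whose finite subgroups have order at most $d$, and let $C$ be a slice resolution of $\Z$ of cardinality at most $|G|$. Then for $n\ge3d$
$$H^n_\lambda(G,M)\cong \h^n(C,M)\times\prod_H H_\lambda^{r}(H,M\otimes\eps_{n-r})^{|G|}.$$
The product is over the finite subgroups $H$ whose order does not divide $n$, and $r$ is the remainder of $n$ modulo $|H|$.
\end{Th}

\begin{proof}
Denote the product over $H$ by $\Pi$. Since $\Pi\cong\Pi^{\mathbb N}$, we have $A\times\Pi\cong\Pi$ for every direct factor $A$ of $\Pi$. So Corollary \ref{stable}(i) and (\ref{Ecoh}) give
$$H^n_\lambda(G,M)\times\Pi\cong\h^n(C,M)\times\Pi.$$
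It remains to show that $\Pi$ is a direct factor of $H^n_\lambda(G,M)$. Let $E$ be the sum of $|G|$ copies of each $E_H^m$ with $m\ge3|H|$. As $n\ge 3d$, we have $\h^n(E,M)=\Pi$. We shall split $E$ off from $\K_G$.

Fix $H$ and $m=j|H|$ with $j\ge3$. Let $S'$ be a union of $j-1$ right cosets of $H$. Choose $x\notin S'S'^{-1}S'$, put $S=S'\cup Hx$, and choose $y\notin SS^{-1}S$. We claim that
\begin{equation}\label{generic}
gS\subset S\cup Hy\quad\text{implies}\quad g\in H.
\end{equation}
Indeed, $gS$ meets $S$, so it lies in $SS^{-1}S$ and misses $Hy$. Thus $gS=S$. Then $gS'$ meets $S'$, because $2(j-1)>j$, and the same argument gives $gS'=S'$. Hence $gHx=Hx$, that is, $g\in H$.

Choose an $H$-equivariant map $\rho:G\to H$ with $\rho(y)=1$. It induces a chain map $\rho:\K_G\to\K_H$. The element $z=\bigwedge_{s\in S}(s-\rho(s)y)$ is a cycle on which $H$ acts through $\eps_m$. So $g\otimes u\mapsto g(uy\wedge z)$ is a chain map $\iota:E^m_H\to\K_G$. Write $e_T$ for the exterior product of the elements of a finite set $T$. Define an $H$-equivariant chain map $\pi_0:\K_G\to(\K_H\otimes\eps_m)[m]$ by
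$$\pi_0(e_T\wedge e_S)=\rho(e_T)\ \text{ if } T\cap S=\emptyset,\qquad \pi_0(e_T)=0\ \text{ if } T\not\supset S.$$
The sum $\pi(w)=\sum_{gH}g\otimes\pi_0(g^{-1}w)$ is finite and defines a chain map $\pi:\K_G\to E^m_H$. By (\ref{generic}), $\pi\iota$ is the identity.

There are $|G|$ choices for $Hx$, and each $G$-orbit of subsets contains only finitely many of the sets $S'\cup Hx$. Index the summands of $E$ by the ordinals below the cardinal $|G|$. We can then make the above choices successively, in such a way that no translate of $S_\nu$ lies in $S_\mu\cup H_\mu y_\mu$ for $\mu<\nu$. It follows that $\pi_\nu\iota_\mu=0$ for $\mu<\nu$. The sets $S_\nu$ lie in distinct orbits, so the $\pi_\nu$ define a map $\K_G\to E$. The composite $E\to\K_G\to E$ is unitriangular with respect to a well-ordering, hence invertible.
\end{proof}

\begin{Co}\label{vcd}
Let $G$ be an infinite group with a subgroup $\Gamma$ of finite index $d$ and finite cohomological dimension $c$. Then for $n\ge d(c+2)$
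$$H^n_\lambda(G,M)\cong\prod_H H_\lambda^{r}(H,M\otimes\eps_{n-r})^{|G|}.$$
In particular these groups are periodic in $n$, with period dividing $2d$.
\end{Co}

\begin{proof}
We use Serre's construction \cite[VIII.3]{brown}. Let $F$ be an augmented free resolution of $\Z$ over $\Gamma$, lying in degrees $0,\dots,c+1$ and of cardinality at most $|G|$. Let $C=\bigotimes_{g\Gamma}gF$ be the tensor-induced complex, with Koszul signs. It ends in degree $d(c+1)$. Finite subgroups of $G$ act freely on $G/\Gamma$, so their orders divide $d$. As $c\ge1$, it suffices by Theorem \ref{inf} to show that $C$ is a slice resolution.

The group $G$ permutes the products of basis elements up to sign. The stabiliser of such a product of degree $l>0$ meets a conjugate of $\Gamma$ trivially, so it is finite. It permutes the tensor factors freely and preserves their degrees. Hence it is $l$-admissible, and the Koszul sign is $\eps_l$. So $C$ is a slice complex.

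On a finite subgroup $H$, the complex $C$ is tensor-induced from the trivial group, starting from an exact complex of free abelian groups. The latter has the form $(\Z\xrightarrow{1}\Z)\otimes U$ with $U$ graded and free. Thus $C\cong\K_H\otimes U^{\otimes H}$ over $H$. The second factor has zero differential and is a slice complex by the previous argument, so $C$ is slice-exact by Lemma \ref{basic}.
\end{proof}

\section{Decomposition of the exterior resolution}

From now on $G$ is finite, $R$ is $\Z_p$ or $k=\F_p$, and the terms of all complexes are finitely generated. The Krull--Schmidt theorem holds for modules and for bounded complexes. If $u$ is an endomorphism of one of these, then the powers $u^{l!}$ converge to an idempotent. So an endomorphism of an indecomposable object is either invertible or has powers tending to zero.

\subsection{Indecomposable slice resolutions}

\begin{Pro}\label{indec}
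Let $X\in\cP_n$ be indecomposable. Up to isomorphism there is exactly one indecomposable slice resolution $\cM(X,n)$ whose first nonzero term is $X$, in degree $n$. Moreover:
\begin{itemize}
\item[(i)] If $D$ is a slice resolution and $X\subset Z_n(D)$ is a summand of $D_n$, then $\cM(X,n)$ is a summand of $D$.
\item[(ii)] Every slice resolution is a direct sum of such complexes.
\end{itemize}
\end{Pro}

\begin{proof}
The module $X$ is the image of an idempotent of some $P(H,n)$. By Lemma \ref{lift}(i) this idempotent extends to an endomorphism $u$ of $E^n_H$. The image of $\lim u^{l!}$ is a summand of $E_H^n$ with first term $X$. One of its indecomposable summands also has first term $X$; call it $\cM(X,n)$.

In the situation of (i), the inclusion $X\to Z_n(D)$ and a retraction $D_n\to X$ extend to chain maps $\cM(X,n)\to D\to\cM(X,n)$. The composite is the identity in degree $n$, so it is invertible. This proves (i), and uniqueness follows. The first nonzero term of a complex consists of cycles, so repeated use of (i) gives (ii).
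\end{proof}

We write $\cM_G=\cM(R,0)$. This is the minimal slice resolution of $R$.

\begin{Le}\label{modp}
Over $k$, the indecomposable modules in $\cP_n$ are the indecomposable $p$-permutation modules whose vertices have order dividing $n$. Reduction modulo $p$ is a bijection from the indecomposable modules in $\cP_n$ over $\Z_p$ to these, and $\cM(X,n)/p\cong\cM(X/p,n)$.
\end{Le}

\begin{proof}
If $H$ is a Sylow $p$-subgroup of $L$, then $P(L,n)$ is a summand of $P(H,n)$, and over $k$ the latter is $k[G/H]$. This gives the first assertion. Over either ring, $\Hom_G(P(H,n),P(L,n))$ has a basis indexed by the double cosets. So homomorphisms between modules in $\cP_n$ lift from $k$ to $\Z_p$. Hence so do idempotents and isomorphisms, which gives the bijection.

Let $D=\cM(X,n)$ over $\Z_p$. It is a summand of $\K_G\otimes D^\natural$, so $D/p$ is a slice resolution by Lemma \ref{basic}. We claim that each endomorphism of $D/p$ lifts to $D$. Suppose it has been lifted to a chain map $f$ in degrees below $l$, and let $f'$ be any lift in degree $l$. Then $\partial f'-f\partial=pe$, where $e$ maps $D_l$ into $Z_{l-1}(D)$. Write $e=\partial u$ and extend $f$ by $f'-pu$. This proves the claim. Thus $D/p$ has a local endomorphism ring and is indecomposable.
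\end{proof}

Let $H$ be a $p$-subgroup, $j\ge0$, and $Q$ an indecomposable projective $kW_H$-module. We write $\cM(H,Q,j)$ for $\cM(X,j|H|)$, where $X/p$ has vertex $H$ and Brauer quotient $Q$. By Brou\'e's theorem these are all the indecomposable slice resolutions. We extend the notation additively to all finitely generated projective modules $Q$.

\begin{Le}\label{induced}
Let $Q$ be indecomposable and $n=j|H|$. Then $\cM(H,Q,j)$ is a summand of $\Ind_H^G(\cM_H\otimes\eps_n)[n]$, and so it lies in degrees $n,\dots,n+|H|$. If $G$ is a $p$-group, the two complexes are isomorphic.
\end{Le}

\begin{proof}
The induced complex is a slice resolution with first term $P(H,n)$, and $\cM_H$ is a summand of $\K_H$. So the first assertion follows from Proposition \ref{indec}(i).

If $G$ is a $p$-group, then $P(H,n)$ is indecomposable, since $k[G/H]$ is. We induce along a subnormal series from $H$ to $G$. Suppose $L$ is normal in $L'$, and $D$ is an indecomposable complex for $L$ starting in degree $n$. The restriction of $\Ind_L^{L'}D$ to $L$ is a sum of conjugates of $D$. By the Krull--Schmidt theorem, every nonzero summand of $\Ind_L^{L'}D$ is therefore nonzero in degree $n$. In our case the term of degree $n$ is indecomposable, and hence so is the complex.
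\end{proof}

\subsection{Cycles and Brauer quotients}
In this subsection $R=k$ and $H$ is a $p$-subgroup of order $d$. For a complex $D$ define $kW_H$-modules
$$A_j^H(D)=\operatorname{Im}\big(\Br_HZ_{jd}(D)\to\Br_HD_{jd}\big),$$
with $A_j^H=0$ for $j<0$. We shall read the multiplicities off from these modules.

For $w\in N_G(H)$ let $\sigma_H(w)\in k^\times$ be the sign of the permutation of $H$ given by conjugation by $w$. This is a character of $W_H$, and it is trivial if $p=2$ or if $G$ is a $p$-group. The group $W_H$ acts freely on $H\backslash G$ by $Hx\mapsto Hwx$. Put
$$V_H=k[H\backslash G]\otimes\sigma_H,$$
and let $I_H\subset V_H$ be the submodule spanned by the differences of basis elements.

\begin{Le}\label{A}
\begin{itemize}
\item[(i)] If $X\in\cP_m$, then $A^H_j(D\otimes X[m])\cong A^H_{j-m/d}(D)\otimes\Br_HX$ when $d$ divides $m$, and $A^H_j(D\otimes X[m])=0$ otherwise.
\item[(ii)] $A_j^H(\K_G)\cong\Lambda^jI_H$.
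\item[(iii)] For every slice resolution $D$ there are exact sequences of $kW_H$-modules
$$0\to A^H_j(D)\to\Br_HD_{jd}\to A^H_{j-1}(D)\otimes\sigma_H\to0.$$
\end{itemize}
\end{Le}

\begin{proof}
(i) This follows from (\ref{brten}), since $\Br_HX=0$ unless $d$ divides $m$.

(ii) Fix an ordering of $H$ and put $\omega_x=\bigwedge_{h\in H}hx$. The signs $\eps_n$ are trivial in $k$ on $p$-groups. So $\omega_x$ depends only on $Hx$, and $\Br_H\Lambda^*(kG)$ has a basis indexed by the $H$-invariant subsets of $G$. It is therefore the exterior algebra on the elements $\omega_x$. Since $w\omega_x=\sigma_H(w)\omega_{wx}$, we get $\Br_H\Lambda^{jd}(kG)=\Lambda^jV_H$.

The space $\Br_H\K_H$ has basis $1,\omega_1$, and $Z_d(\K_H)=0$. By (\ref{res}) and (i), it follows that $A_*^H(\K_G)$ is the image of $\Br_H\Lambda^*V$. This is the subalgebra generated by the classes of the elements $\bigwedge_{h\in H}(hx-h)$. On expanding such a product, only two terms are supported on $H$-invariant subsets. So its class is $\omega_x+(-1)^d\omega_1=\omega_x-\omega_1$, and (ii) follows.

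(iii) Let $A(D)$, $T(D)$ and $B(D)$ be the power series in $q$, over the Green ring of $kW_H$, whose $j$-th coefficients are the classes of $A_j^H(D)$, of $\Br_HD_{jd}$, and of the quotient of the latter by the former. By (ii) and the isomorphism $\Lambda^jV_H/\Lambda^jI_H\cong\Lambda^{j-1}I_H\otimes\sigma_H$, we have $B(\K_G)=q\sigma_HA(\K_G)$. Part (i) holds equally for the quotients. Applying it to the isomorphism $D\otimes\K_G^\natural\cong D^\natural\otimes\K_G$ gives
$$A(D)T(\K_G)=T(D)A(\K_G),\qquad B(D)T(\K_G)=T(D)B(\K_G).$$
The series $T(\K_G)$ has constant term $1$, so $B(D)=q\sigma_HA(D)$. By the Krull--Schmidt theorem, modules with the same class in the Green ring are isomorphic.
\end{proof}

\begin{Le}\label{proj}
Let $D=\cM(X,n)$. If $n=jd$ and $H$ is a vertex of $X$, then $A_j^H(D)=\Br_HX$, which is projective. In all other cases $A_j^H(D)$ has no nonzero projective summand.
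\end{Le}

\begin{proof}
The first assertion is clear. Suppose that $A_j^H(D)$ has a projective summand $Q\ne0$, and put $Y=D_{jd}$, $Z=Z_{jd}(D)$ and $N=N_G(H)$. As $Q$ is projective, its inclusion lifts to a map $i:Q\to Z^H$. As $Q$ is also injective and $\Br_HY$ embeds in $Y_H$, there is an $N$-map $r:Y\to Q$ with $ri=1$.

Let $U=\Ind_N^GQ$. By adjunction, $i$ and $r$ give $G$-maps $f:U\to Z$ and $f':Y\to U$, and the component of $f'f$ from $1\otimes Q$ to $1\otimes Q$ is the identity. The module $U$ is a summand of a sum of copies of $k[G/H]$, and $(G/H)^H=N/H$. Hence $\Br_HU=1\otimes Q$, and $\Br_H(f'f)$ is the identity. By Fitting's lemma, $f'f$ is invertible on a summand $U_1$ of $U$ with $\Br_HU_1\ne0$. Then $f(U_1)$ is a summand of $Y$ contained in $Z$. It has an indecomposable summand $X'$ with vertex $H$. By Proposition \ref{indec}(i) we get $D\cong\cM(X',jd)$, so we are in the first case.
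\end{proof}

\subsection{The decomposition theorem}
For a $p$-subgroup $H$ and $j\ge0$, let $Q_{H,j}$ be a maximal projective summand of the $kW_H$-module $\Lambda^jI_H$. For $p=2$, let $Q'_{H,j}$ be a maximal projective summand of $\bigoplus_{i\ge1}\Lambda^{j-2i}I_H\otimes S^iV_H$. We have now reached the central result of the paper.

\begin{Th}\label{main}
For every finite group $G$ and every prime $p$ there is an isomorphism of complexes of $\Z_pG$-modules
$$\K_G\otimes\Z_p\cong\bigoplus_{H}\bigoplus_{j\ge0}\cM(H,Q_{H,j},j),$$
where $H$ runs over representatives of the conjugacy classes of $p$-subgroups. For $p=2$ there is also an isomorphism of complexes of $\F_2G$-modules
$$\Delta\cong\bigoplus_{H}\bigoplus_{j\ge2}\cM(H,Q'_{H,j},j).$$
\end{Th}

\begin{proof}
By Proposition \ref{indec}, any slice resolution $D$ has the form $\bigoplus\cM(H,U_{H,j},j)$ for some projective modules $U_{H,j}$. By Lemmas \ref{modp} and \ref{proj}, $U_{H,j}$ is a maximal projective summand of $A_j^H(D/p)$. For $D=\K_G\otimes\Z_p$ this module is given by Lemma \ref{A}(ii). For $D=\Delta$ we use (\ref{delta}) and Lemma \ref{A}(i). Indeed, an $H$-invariant monomial is a product of the monomials $\prod_{h\in H}hx$. So $\Br_HS^l(kG)$ is $S^{l/|H|}V_H$ if $|H|$ divides $l$, and zero otherwise.
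\end{proof}

For a $p$-group $H$ and a $\Z_pH$-module $M$ put $\cH^r(H,M)=\h^r(\cM_H,M)$.

\begin{Co}\label{coh}
Let $n\ge1$. In the sums below, $H$ runs over the conjugacy classes of $p$-subgroups whose order does not divide $n$, and $n=j|H|+r$ with $0<r<|H|$. All isomorphisms are natural in $M$.
\begin{itemize}
\item[(i)] The $p$-primary part of $H^n_\lambda(G,M)$ is $\bigoplus_H\h^n(\cM(H,Q_{H,j},j),M_p)$. The map $\beta^n$ vanishes on the summands with $j>0$.
\item[(ii)] With $p=2$, one has $HS^n(G,M)\cong H^n_\lambda(G,M)\oplus\bigoplus_H\h^n(\cM(H,Q'_{H,j},j),{}_2M)$.
\item[(iii)] If $G$ is a $p$-group, and $m_{H,j}$, $m'_{H,j}$ are the ranks of the free $kW_H$-modules $Q_{H,j}$, $Q'_{H,j}$, then
$$H^n_\lambda(G,M)\cong\bigoplus_H\cH^r(H,M_p\otimes\eps_{n-r})^{m_{H,j}}$$
and, for $p=2$,
$$H^n_\delta(G,M)\cong\bigoplus_H\cH^r(H,{}_2M)^{m'_{H,j}}.$$
\end{itemize}
\end{Co}

\begin{proof}
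Combine Theorem \ref{main} with Lemma \ref{induced} and (\ref{coker}). The projection of $\K_G\otimes\Z_p$ onto the summands with $j=0$ is the identity in degree zero. This gives the statement about $\beta^n$, as in the proof of Corollary \ref{stable}(ii).
\end{proof}

\begin{Rem}
A nonzero term in the sum in (ii) requires $j\ge2$ and $|H|\ge2$, so $n\ge5$. This recovers \cite[Theorem 3.9]{pir}. For $G=H$ of order two, $m'_{H,j}$ is $1$ for even $j\ge2$ and $0$ otherwise, which recovers \cite[Lemma 3.10]{pir}.
\end{Rem}

\subsection{The size of the summands}

\begin{Th}\label{size}
If $|G|=p^a$, then $\cM_G$ has rank at most $4|G|^{3a+2}$. Consequently, for any finite group $G$, every indecomposable slice resolution has rank $|G|^{O(\log|G|)}$.
\end{Th}

\begin{proof}
The second assertion follows from the first and Lemma \ref{induced}. To prove the first we may work over $k$. Put $N=|G|$ and $D=\cM_G$. Since $G$ is a $p$-group, the terms of $D$ are permutation modules. Let $\Omega$ be a homogeneous basis of $D$ permuted by $G$, and let $x(H)$ be the number of elements of $\Omega$ whose stabiliser is $H$. As $D$ is a summand of $\K_G$, we have $x(G)\le2$.

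Let $H$ be a proper subgroup. Write $W=W_H$, $A_j=A_j^H(D)$ and $T_j=\Br_HD_{j|H|}$. Then $\bigoplus_jT_j=k[\Omega^H]$, and $A_j=0$ for $j\ge N$. By Lemma \ref{A}(iii) we have exact sequences $0\to A_j\to T_j\to A_{j-1}\to0$. So the number of $W$-orbits on $\Omega^H$ is at most $2\sum_j\dim\Hom_W(A_j,k)$.

By Lemma \ref{proj}, $A_j$ has no free summand. Hence no nonzero map $A_j\to k$ factors through $kW$, and $\Hom_W(A_j,k)$ is the Tate group $\widehat\Ext{}^0_W(A_j,k)$. The long exact sequences now give
$$\dim\Hom_W(A_j,k)\le\sum_{s=0}^j\dim\widehat\Ext{}^s_W(T_{j-s},k).$$
Summing over $j<N$, we find that an orbit $W/U$ in $\Omega^H$ contributes at most $\sum_{s=0}^{N-1}\dim\hat H^s(U,k)$ to the right hand side. This is zero for $U=1$. If $|U|\le p^u$, then the Lyndon--Hochschild--Serre spectral sequences of a central series bound the Poincar\'e series of $U$ coefficientwise by $(1-q)^{-u}$. So the contribution is at most $N^u$.

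A point of $\Omega^H$ with stabiliser $L$ in $G$ has stabiliser of order at most $[L:H]$ in $W$. Since $x(H)$ is at most $N$ times the number of orbits, we obtain
$$x(H)\le2N\sum_{u\ge1}\ \sum_{L\supset H,\ [L:H]=p^u}N^u\,x(L).$$
Each $L$ in the inner sum is generated by $H$ and $u$ further elements, so there are at most $N^u$ of them. Put $c=4N^3$. We claim that $x(H)\le2c^b$ when $[G:H]=p^b$. Indeed, by induction on $b$,
$$x(H)\le2N\sum_{u\ge1}N^{2u}\cdot2c^{b-u}=2c^b\cdot\frac{2N}{4N-1}\le2c^b.$$
There are at most $N^i$ subgroups of order $p^i$. Hence $|\Omega|\le\sum_{i=0}^aN^i\cdot2c^{a-i}\le4c^a\le4N^{3a+2}$.
\end{proof}

\begin{Rem}
The order of the exponent cannot be improved. Let $G=(\Z/p)^a$ and $H\le G$. The module $\Lambda^{|H|}(kG)$ has a summand $k[G/H]$. Apart from $\cM_G$, the only complex in Theorem \ref{main} which could contain it is $\cM(H,Q_{H,1},1)$. But $Q_{H,1}=0$, because $\dim I_H<|W_H|$. So every subgroup of $G$ occurs as a vertex in $\cM_G$, and the rank of $\cM_G$ is at least $p^{\lfloor a^2/4\rfloor}$.
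\end{Rem}

\section{Computations for finite groups}

\subsection{Betti numbers}
In this subsection $R=k$ and $M$ is a $kG$-module. Recall that $HS^*(G,M)=H^*_\lambda(G,M)$ if $p$ is odd. The summands attached to subgroups of order $p$ can be expressed through classical cohomology.

\begin{Le}\label{orderp}
If $|H|=p$ and $0<i<p$, then
$$\h^{pj+i}(\cM(H,Q,j),M)\cong\Hom_{W_H}(Q,H^i(H,M)).$$
\end{Le}

\begin{proof}
Let $X$ be the first term of the complex. The next $p-1$ terms are projective, since their degrees are prime to $p$. By (\ref{coker}) the left hand side is $\Ext^i_{kG}(X,M)$. Put $N=N_G(H)$. By Brou\'e's theorem, $\Ind_N^GQ$ is the sum of $X$ and a projective module. So this group is $\Ext^i_{kN}(Q,M)$. As $Q$ is projective over $kW_H$, the Lyndon--Hochschild--Serre spectral sequence identifies it with the right hand side.
\end{proof}

If $H$ is a Sylow subgroup, every $kW_H$-module is projective, and Corollary \ref{coh} gives the following.

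\begin{Co}
Suppose that a Sylow $p$-subgroup $H$ of $G$ has order $p$. Then $H^{n}_\lambda(G,M)=0$ for positive multiples $n$ of $p$, and for $0<i<p$
$$H^{pj+i}_\lambda(G,M)\cong\Hom_{W_H}(\Lambda^jI_H,H^i(H,M)).$$
\end{Co}

For an arbitrary finite group, the subgroups of order $p$ account for almost all of the cohomology.

\begin{Th}\label{betti}
There is an absolute constant $c$ with the following property. Let $|G|=pm$, let $M$ be a finite dimensional $kG$-module, and let $n=pj+i$ with $0\le i<p$ and $0<n<|G|$. Put
$$b_n=\frac1m\binom{m-1}{j}\sum_{|H|=p}\dim H^i(H,M)\quad\text{if } i>0,\qquad b_n=0\quad\text{if } i=0,$$
where the sum is over all subgroups of order $p$. Then
$$\big|\dim H^n_\lambda(G,M)-b_n\big|\le|G|^{c\log|G|}\binom mj^{1/2}\dim M.$$
\end{Th}

\begin{proof}
We write $\eta$ for any quantity bounded in absolute value by $|G|^{O(\log|G|)}\binom mj^{1/2}$. If $s\ge2$ divides $m$ and $ls\le j\le ls+s$, then Vandermonde's identity gives
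\begin{equation}\label{vander}
\binom{m/s-1}{l}^s\le\binom{m-s}{ls}\le\binom mj.
\end{equation}
Let $D$ be the sum of those complexes $\cM(L,Q_{L,l},l)$ in Theorem \ref{main} for which $|L|\ge p^2$ and $l|L|\le pj\le(l+1)|L|$. With $s=|L|/p$, such a complex has at most $\dim\Lambda^lI_L=\binom{m/s-1}{l}$ indecomposable summands. There are $|G|^{O(\log|G|)}$ subgroups $L$. So $\dim D=\eta$, by (\ref{vander}) and Theorem \ref{size}. By Corollary \ref{coh}, the subgroups of order at least $p^2$ contribute at most $\eta\dim M$ to $\dim H^n_\lambda(G,M)$. If $i=0$ there are no other contributions.

Let $i>0$ and $|H|=p$, and apply $A_j^H$ to the decomposition of $\K_G$. Complexes induced from subgroups which contain no conjugate of $H$ give zero. So does $\cM(H,Q_{H,j-1},j-1)$, which has no cycles in degree $pj$. Hence
$$\Lambda^jI_H\cong Q_{H,j}\oplus A_j^H(D).$$
Thus the Brauer character $\chi$ of $Q_{H,j}$ differs from that of $\Lambda^jI_H$ by $\eta$. In particular $\chi(1)=\binom{m-1}j+\eta$. A $p$-regular element $w\in W_H$ of order $s\ge2$ acts freely on the $m$ cosets. Up to sign, its character value on $\Lambda^jI_H$ is the coefficient of $q^j$ in $(1-(-q)^s)^{m/s}/(1+q)$, which is $\pm\binom{m/s-1}{\lfloor j/s\rfloor}$. So $\chi(w)=\eta$ by (\ref{vander}).

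Let $\psi$ be the Brauer character of $H^i(H,M)$, a module of dimension at most $\dim M$. Since $Q_{H,j}$ is projective, Lemma \ref{orderp} shows that the conjugacy class of $H$ contributes
$$\frac1{|W_H|}\sum_{w\ p\text{-regular}}\chi(w^{-1})\psi(w)=\frac1{|W_H|}\binom{m-1}j\dim H^i(H,M)+\eta\dim M.$$
This class consists of $m/|W_H|$ subgroups. Summing over the classes completes the proof.
\end{proof}

Taking $M=\F_p$ and summing over $n$, we obtain the following.

\begin{Co}
Fix $p$, and let $G$ run over the finite groups of order divisible by $p$. If $t_p(G)$ is the number of elements of order $p$, then as $|G|\to\infty$
$$\sum_n\dim H^n_\lambda(G,\F_p)\sim\frac{p\,t_p(G)}{|G|}\,2^{|G|/p-1}.$$
\end{Co}

\subsection{Cyclic groups}
Let $G=\langle t\rangle$ be cyclic of order $N=p^a>1$. Put $F_b=t^{N/p^b}-1$ for $0\le b\le a$, and $\phi_b=F_{b-1}/F_b$ for $1\le b\le a$. Thus $F_b=(t-1)\phi_{b+1}\cdots\phi_a$. For $0\le n<N$ define a polynomial
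$$g_n=(t-1)^{e}\prod\big\{\phi_b\ :\ n+\lfloor n/p^b\rfloor\text{ is odd}\big\},$$
where $e=1$ for even $n$ and $e=0$ for odd $n$.

\begin{Th}\label{cyclic}
Let $M$ be a $\Z_pG$-module, let $0<n<N$, and let $p^v$ be the largest power of $p$ dividing $n$. Then
$$\cH^n(G,M)\cong\begin{cases}{}_{g_n}M\,\big/\,g_{n-1}({}_{F_v}M),&\text{if $p$ or $n$ is odd,}\\[2pt]
{}_{g_n}M\,\big/\,\big((g_{n-1}/\phi_v)({}_{F_{v-1}}M)+{}_{\phi_v}M\big),&\text{if $p=2$ and $n$ is even.}\end{cases}$$
\end{Th}

\begin{proof}
Let $\cO=\Z_p[t]$, and let $H_b$ be the subgroup of order $p^b$. We construct $\cM_G$ by splicing exact sequences
$$0\to\cO/g_n\to C_n\to\cO/g_{n-1}\to0,\qquad 0<n<N.$$
At the two ends we put $C_0=\cO/g_0=\Z_p$ and $C_N=\cO/g_{N-1}=\eps_N$. Note that $\lfloor n/p^b\rfloor-\lfloor(n-1)/p^b\rfloor$ is $1$ for $b\le v$ and $0$ for $b>v$. So $t-1$ and each $\phi_b$ with $b>v$ divide exactly one of $g_{n-1}$ and $g_n$. For $b\le v$, the factor $\phi_b$ divides both if $n+n/p^b$ is odd, and neither otherwise.

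If $p$ or $n$ is odd, it follows that $g_{n-1}g_n=F_v$. We take $C_n=\cO/F_v=P(H_v,n)$, with the first map given by multiplication by $g_{n-1}$. The $n$-admissible subgroups act trivially on $C_n$, and $\eps_n$ is trivial on them. So the lifting condition in degree $n$ holds.

If $p=2$ and $n$ is even, then $g_{n-1}=\phi_vx$ and $g_n=\phi_vy$, where $xy=F_v$ and $\phi_v=t^{N/2^v}+1$. We take
$$C_n=\cO/F_{v-1}\oplus\cO/\phi_v=P(H_{v-1},n)\oplus P(H_v,n),$$
with the maps $f\mapsto(xf,f)$ and $(f,f')\mapsto f-xf'$. The sequence is exact because $F_{v-1}=\phi_vxy$. The lifting condition holds for the subgroups of $H_{v-1}$ as before. The elements of $\cO/\phi_vx$ on which $H_v$ acts through $\eps_n$ are those killed by $\phi_v$, that is, the multiples of $x$. They come from the second summand.

Thus $C$ is a slice resolution of $\Z_p$. To see that it is $\cM_G$, it suffices by Proposition \ref{indec} to show that no nonzero summand of $C_n$, $0<n<N$, lies in $Z_n(C)=\cO/g_n$. This module is cyclic over the local ring $\Z_pG$, hence indecomposable, so such a summand would be all of it. Then $g_n$ would be $F_v$ in the first case, and $F_{v-1}$ or $\phi_v$ in the second. But for even $n$ the polynomial $g_n$ is divisible by $t-1$ and not by $\phi_a$, while for odd $n$ it is not divisible by $t-1$. Since $v<a$, this excludes all three possibilities. The formulas now follow from (\ref{coker}).
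\end{proof}

This determines the exterior cohomology of an arbitrary finite cyclic group $G=C_{p^a}\times T$, where $|T|$ is prime to $p$. The module $Q_{H_b,j}$ depends only on the group $G/H_b$ and on $j$. It has the form $k[C_{p^{a-b}}]\otimes U_{a-b,j}$ for a $\Z_pT$-lattice $U_{a-b,j}$.

\begin{Co}\label{allcyclic}
The $p$-primary part of $H^n_\lambda(C_{p^a}\times T,M)$ is
$$\bigoplus_{b\le a,\ p^b\nmid n}\cH^{r}\big(C_{p^b},\Hom_T(U_{a-b,j},M_p)\otimes\eps_{n-r}\big),\qquad n=jp^b+r,\quad 0<r<p^b.$$
The lattices are determined as follows. For an element of $T$ of order $s$, let $\theta_a(q)$ be the generating function of its traces on $U_{a,0},U_{a,1},\dots$. Let $z_0=1$, and let $z_b(q)=\sum_{n<p^b}(\deg g_n)q^n$, formed for the group $C_{p^b}$. Then for all $a\ge0$
$$\sum_{b=0}^ap^{a-b}z_b(q)\,\theta_{a-b}(q^{p^b})=\frac{(1-(-q)^s)^{p^a|T|/s}}{1+q}.$$
\end{Co}

\begin{proof}
Consider the complex $\Ind_{H_b}^{H_a}(\cM_{H_b}\otimes\eps_{jp^b})[jp^b]\otimes U_{a-b,j}$. It is a slice resolution for $G$, because $U_{a-b,j}$ is projective over $\Z_pT$. By Lemma \ref{induced}, applied to its restriction to $H_a$, all its summands start in degree $jp^b$. Its first term shows that it is $\cM(H_b,Q_{H_b,j},j)$. The first formula now follows from Corollary \ref{coh}. The second is obtained by taking traces on the cycles of both sides of Theorem \ref{main}, since $Z_n(\K_G)$ is the $n$-th exterior power of the augmentation ideal.
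\end{proof}

{\bf Example}. Let $G=C_{27}$. Theorem \ref{cyclic} gives $\cH^r(C_{3^b},\F_3)=\F_3$ for $0<r<3^b$. The coefficients of $z_1$ are $1,2,1$ and those of $z_2$ are $1,8,1,2,7,2,1,8,1$. So the recursion gives
$$\theta_0=1,\qquad\theta_1=0,\qquad\theta_2=3q^2+6q^3+7q^4+6q^5+3q^6.$$
Hence $HS^n(C_{27},\F_3)=H^n_\lambda(C_{27},\F_3)$ has dimension $4,7,8,7,4$ for $n=3j+1$ and $n=3j+2$ with $j=2,3,4,5,6$ respectively. It has dimension $1$ for all other $n\le26$, and it vanishes for $n\ge27$.

\end{document}
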